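\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Bose-Bose mixtures in a one-dimensional optical lattice: Proof of first-order Mott transitions and finite excitation gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Mott transition of the two-component Bose-Hubbard chain can be of the first order.
The proof treats the full quantum model in the thermodynamic limit, with no mean-field approximation and no cutoff on the occupation numbers.
Let $t$ be the hopping, $U$ and $U_{12}$ the intra- and inter-component interactions, and $\delta=U-U_{12}>0$.
For $\delta\ll t\ll\sqrt{U\delta}$, the ground-state density is discontinuous at both edges of every Mott plateau with total filling $N\ge2$, even or odd.
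The jump is asymptotic to $\Delta=[3\lfloor N/2\rfloor\delta/(4\pi^2\tau)]^{1/3}$, where $\tau=(N+1)t$ at the upper edge and $\tau=Nt$ at the lower one.
We locate the transition points and show that the gap for adding any number of particles or holes stays open there.
For a single particle or hole this gap is asymptotic to $(3^{1/3}-1)\pi^2\tau\Delta^2$.
\end{abstract}

\maketitle

\section{\label{sec1}Introduction}

Mixtures of two kinds of bosons in optical lattices~\cite{Catani,Weld,Gadway} couple the Mott transition to an internal degree of freedom, and this coupling can change the order of the transition.
Kuklov {\it et al.}~found a first-order transition between the superfluid (SF) and the Mott insulator (MI) in a classical $J$-current model~\cite{Kuklov}.
Ozaki, Danshita, and Nikuni then treated the two-component Bose-Hubbard model in the Gutzwiller approximation~\cite{Ozaki}.
They found a density jump along much of the boundary of the even Mott lobes when $U_{12}$ is slightly smaller than $U$, together with excitation gaps that do not close at the transition.
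Later studies addressed hysteresis~\cite{Yamamoto}, droplets~\cite{Machida}, and fluctuations around the Gutzwiller state~\cite{Colussi}.
The strongest evidence for the jump comes from quantum Monte Carlo simulations of finite square lattices at filling two~\cite{Kato,Forges21}.

To our knowledge, the jump has not been proved for this model in any dimension.
Recent rigorous work on Gutzwiller theory concerns one component, and either infinite coordination number or the mean-field functional itself~\cite{Farhat1,Farhat2}.
In one dimension the numerical evidence points the other way.
Simulations of a spin-1/2 model, which is the two-component model in a rotated basis, found only continuous transitions on the chain~\cite{Forges10,Forges11}, although signs of a first-order transition were reported for spin-1 bosons~\cite{Batrouni}.

In this paper, we prove that the two-component chain has a first-order transition at both edges of every Mott lobe with $N\ge2$ atoms per site, in an open region of parameters.
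We obtain the density jump, the transition points, and the excitation gap with their exact leading coefficients.
Thus the transition predicted in Ref.~\cite{Ozaki} survives even one-dimensional quantum fluctuations, and it is not restricted to even fillings.

The physical mechanism is known from other systems.
Mobile carriers favor a polarized background~\cite{AH,EL}, and the competition with a weak spin interaction leads to ferromagnetic polarons and phase separation~\cite{Visscher,EKL,Boninsegni}.
Variational estimates of this type exist for double-exchange chains~\cite{Koller}, and a cube-root law appears in the Hartree-Fock theory of the Hubbard chain~\cite{Samson}.
However, even an asymptotically exact energy cannot distinguish a jump from a steep continuous rise produced by a gas of large droplets.
To exclude this possibility we show that a droplet of any size has a strictly positive boundary energy, measured from the exact bulk energy.
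A boundary energy also drives the segregation theorem of Freericks, Lieb, and Ueltschi for the Falicov-Kimball model~\cite{FLU}.
There the background is classical, whereas here it fluctuates and the bulk energy is not known exactly.

Section~\ref{sec2} introduces the model and four local estimates, which are proved in the Appendices.
We prove the first-order transition in Sec.~\ref{sec3} and obtain the excitation gaps in Sec.~\ref{sec4}.
Section~\ref{sec5} summarizes the results and their limitations.

\section{\label{sec2}Formulation}

\subsection{Two-component Bose-Hubbard chain}

We consider an open chain of $L$ sites with the Hamiltonian
\begin{align}
\label{eq:H}
H=-t\sum_{j=1}^{L-1}h_j+\sum_{j=1}^L\Big[\frac U2\sum_{\alpha=1,2}n_{\alpha,j}(n_{\alpha,j}-1)+U_{12}n_{1,j}n_{2,j}-\mu n_j\Big],
\end{align}
where $h_j=\sum_\alpha(b^\dag_{\alpha,j}b_{\alpha,j+1}+{\rm h.c.})$ and $n_j=n_{1,j}+n_{2,j}$.
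We fix an integer $N\ge2$, put $\delta=U-U_{12}>0$ and $J=t^2/U$, and study the regime
\begin{align}
\label{eq:limit}
\delta/t\to0,\qquad J/\delta\to0 .
\end{align}
The upper and lower edges of the Mott lobe are labeled by $\epsilon=\pm1$ and treated together.
We set $\tau=(N+1)t$ for $\epsilon=1$ and $\tau=Nt$ for $\epsilon=-1$, and define
\begin{align}
\label{eq:scales}
a=\frac\delta2\Big\lfloor\frac N2\Big\rfloor,\qquad
\ell=\Big(\frac{2\pi^2\tau}{3a}\Big)^{1/3},\qquad
\sigma=\frac{\pi^2\tau}{\ell^2}=\frac32a\ell .
\end{align}
In the regime (\ref{eq:limit}) we have $\ell\to\infty$, $\delta\ll\sigma\ll t\ll U$, and $J\ell\ll\sigma$.

Let $\bar n=n\bmod2$. The on-site term of Eq.~(\ref{eq:H}) equals $V(n_j)+A_j$, with
\begin{align}
V(n)=\frac{U+U_{12}}4n^2-\Big(\frac U2+\mu\Big)n+\frac\delta4\bar n,\qquad
A_j=\frac\delta4\big[(n_{1,j}-n_{2,j})^2-\bar n_j\big]\ge0 .
\end{align}
We replace $\mu$ by the variable $\nu$ defined through $V(N+\epsilon)-V(N)=2\tau-\nu$, so that
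\begin{align}
\label{eq:mu}
\mu=\begin{cases}NU-2\tau+\nu+O(\delta),&\epsilon=1,\\ (N-1)U+2\tau-\nu+O(\delta),&\epsilon=-1.\end{cases}
\end{align}
In terms of the charges $q_j=\epsilon(n_j-N)$,
\begin{align}
K\equiv H-LV(N)=\sum_j\big[v_j+(2\tau-\nu)q_j+A_j\big]-t\sum_jh_j .
\end{align}
Here $v_j$ is a function of $q_j$ that vanishes for $q_j=0,1$ and satisfies $v_j\ge Uq_j^2/5$ otherwise.
The total charge $Q=\sum_jq_j$ is conserved.

Throughout, $0\le\nu\le2\sigma$, and all statements hold sufficiently far into the regime (\ref{eq:limit}).
The positive constants $C$ and $c$ depend only on $N$, and $C_m$ depends also on $m$.
Terms $o(\cdot)$ refer to the limit (\ref{eq:limit}) and are uniform in $L$, $\nu$, and the state.
They may depend on auxiliary numbers $\Lambda,M,m,w$, which are fixed before the limit is taken.

\subsection{Excess energy}

A state means a density matrix of finite energy that commutes with $Q$.
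Let $E_L(Q)$ be the lowest eigenvalue of $K$ at charge $Q$, and let $E_L=\min_QE_L(Q)$.
Product states give $E_{L+L'}\le E_L+E_{L'}$ and $E_1\le0$. Hence
\begin{align}
\omega(\nu)=\lim_{L\to\infty}E_L/L=\inf_LE_L/L\le0 .
\end{align}
The function $\omega$ is concave.
Where it is differentiable, ground states satisfy $Q/L\to\rho=-\omega'(\nu)$, and the total filling is $n_{\rm t}=N+\epsilon\rho$.

The central quantity is the excess energy of a state,
\begin{align}
\label{eq:Phi}
\Phi=\av K-\omega L\ge0 .
\end{align}
This inequality holds exactly, for every state of every open chain.
Cutting bond $j$ means restricting a state to the two sides of that bond. It gives
\begin{align}
\label{eq:cut}
\Phi_{\rm left}+\Phi_{\rm right}=\Phi+t\av{h_j}.
\end{align}

\subsection{Kinetic energy of the dopants}

We call site $j$ regular if $q_j\in\{0,1\}$, and doped if $q_j\ge1$.
The corresponding projectors are $P_j$ and $p_j$. Define
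\begin{align}
k_j=\tau(p_j+p_{j+1})-t\,h_j^{\rm r},\qquad h_j^{\rm r}=P_jP_{j+1}h_jP_jP_{j+1}.
\end{align}
If all sites are regular, then $\av K=\av{T-\nu Q+\sum_jA_j}$ with $T=\sum_jk_j+\tau(p_1+p_L)$.

We number the atoms from left to right, as in the squeezed-chain picture of Ref.~\cite{OS}.
For each pattern ${\bf n}=(n_1,\dots,n_L)$ a wave function has a component $\psi({\bf n})\in(\mathbb C^2)^{\otimes\sum_jn_j}$, which is symmetric within each group of atoms sharing a site.
Let ${\bf n}'$ result from ${\bf n}$ by moving one atom from $j$ to $j+1$. Then
\begin{align}
\label{eq:hop}
\av{h_j}=2\sum_{\bf n}\sqrt{n_j(n_{j+1}+1)}\;{\rm Re}\,\av{\psi({\bf n}'),\psi({\bf n})}.
\end{align}
If both sites are regular before and after the move, the square root equals $\tau/t$.
Thus $t|\av{h_j^{\rm r}}|\le\tau\av{p_j+p_{j+1}}$ and $k_j\ge0$. On regular states,
\begin{align}
\label{eq:kform}
\av{k_j}=\tau\sum\|\psi({\bf n})-\psi({\bf n}')\|^2+2\tau\av{p_jp_{j+1}},
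\end{align}
where the sum runs over such moves.

Equation~(\ref{eq:kform}) is the kinetic energy of spinless hard-core bosons, that is, of free fermions, with a vector-valued wave function.
Dropping the symmetry constraints shows that free-fermion energies are lower bounds.
They are attained in polarized states, where every atom is in $|+\rangle=(|1\rangle+|2\rangle)/\sqrt2$ and $A_j$ has the mean value $(\delta/2)\lfloor n_j/2\rfloor$.
In particular, the internal bonds of $r$ regular sites holding $i\ge1$ dopants satisfy
\begin{align}
\label{eq:fermi}
\sum_jk_j\ge4\tau\sum_{l=0}^{i-1}\sin^2\frac{\pi l}{2r}\ge\frac{\tau(i-1)^3}{r^2}.
\end{align}

\subsection{Local estimates}

To regularize a site we apply the channel with Kraus operators $P_j$ and $|e'\rangle\langle e|$.
Here $e$ runs over the irregular Fock states of the site, and $e'$ is a regular Fock state with the same value of $p_j$.
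This operation changes neither the joint distribution of the $p_j$ nor any $\av{k_j}$.
We write $X=\av K-E_L$, so that $0\le X\le\Phi$.

\begin{lemma}
\label{lem:reg}
Let $X\le U$. Regularizing an interval $I$ raises the energy by at most $CJ|I|$. Moreover,
\begin{align}
\label{eq:reg}
\sum_{j\in I}\av{v_j}\le2X+CJ|I|,\qquad
t|\av{h_j-h_j^{\rm r}}|\le C\sqrt{J\av{v_j+v_{j+1}}} .
\end{align}
\end{lemma}

In particular, $t|\av{h_j}|\le Ct$.
Cutting a ground state shows that $E_L-Ct$ is superadditive, and therefore
\begin{align}
\label{eq:bounded}
0\le E_L-\omega L\le Ct .
\end{align}

\begin{lemma}
\label{lem:local}
If $X\le\sigma$, every interval with $|I|\ge\ell$ satisfies $\sum_{j\in I}\av{p_j}\le C|I|/\ell$ and $\sum_{j\in I}\av{k_j}\le C\sigma|I|/\ell$.
\end{lemma}

The next estimate says that a block either pays the energy $a$ per site or acts as a wall for the dopants.
Let $B_y=\{y+1,\dots,y+m\}$ and $B_y^+=\{y,\dots,y+m+1\}$.
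Let $F_y$ project onto the states that have $q_j=0$ throughout $B_y$ and are orthogonal to all totally symmetric states of its $mN$ atoms.
Put $Y_y=m^{-1}\sum_{j\in B_y}A_j$ and $D_y=\sum_{j=y}^{y+m}k_j$.

\begin{lemma}
\label{lem:block}
In a state that is regular on $B_y^+$,
\begin{align}
\label{eq:block}
\av{Y_y}\ge a\Big(1-\av{F_y}-\sum_{j\in B_y}\av{p_j}-Cm^{-1/4}\Big).
\end{align}
A projective measurement of $F_y$ changes the mean hopping energy by at most $C_m\av{D_y}$ and the mean on-site energy by at most $C_m\delta$.
After the outcome $F_y=1$ one has $\av{h_y}=0$.
\end{lemma}

Finally, we need to remove the insulating region beyond the last dopant.
This region may be arbitrarily long, and it contains virtual particle-hole pairs.

\begin{lemma}
\label{lem:edge}
(a) If $Q\le-1$, then $E_L(Q)-\omega L\ge U/20$.

(b) Fix $\Lambda\ge1$ and let $R\in[\Lambda\ell,2\Lambda\ell)$ be a power of two.
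Suppose that $Q\ge1$ and $E_L(Q)-\omega L\le\sigma$.
Then some open chain has a state with
\begin{align}
\Phi\le E_L(Q)-\omega L+C\sigma/\Lambda^2+o(\sigma)
\end{align}
in which, with probability one, at least one of the last $2R+1$ sites is doped.
If $Q=1$, this chain can be chosen with at most $3R$ sites.
\end{lemma}

\section{\label{sec3}Ground states and first-order transitions}

\subsection{Phase boundaries}

We write $\tau_\pm$, $\ell_\pm$, and $\sigma_\pm$ for the values at $\epsilon=\pm1$.

\begin{theorem}
\label{thm:jump}
For every $N\ge2$ there is $\lambda>0$ with the following property.
Whenever $\delta/\lambda\le t\le\sqrt{\lambda U\delta}$, the ground-state filling $n_{\rm t}(\mu)$ of the infinite chain equals $N$ on an interval $(\mu_-,\mu_+)$ and is discontinuous at both ends.
In the regime (\ref{eq:limit}), the jumps and the transition points are
\begin{align}
\Delta_\pm&=\Big(\frac{3\lfloor N/2\rfloor\,\delta}{4\pi^2\tau_\pm}\Big)^{1/3}[1+o(1)]=\frac{1+o(1)}{\ell_\pm},\\
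\mu_+&=NU-2(N+1)t+\sigma_+[1+o(1)],\\
\mu_-&=(N-1)U+2Nt-\sigma_-[1+o(1)].
\end{align}
\end{theorem}

The coefficients have a simple interpretation.
A polarized Fermi sea of dopants has the energy density $\pi^2\tau\rho^3/3-\nu\rho+a$ to leading order.
As $\nu$ grows, this first reaches zero at $\nu=\sigma$ and $\rho=1/\ell$.

The proof has three steps.
We bound the excess energy of short doped chains, extend the bound to all lengths, and deduce that a doped ground state is polarized almost everywhere.

\subsection{Short chains}

\begin{proposition}
\label{prop:short}
Fix $M\ge1$ and $0<\kappa\le1$, and let $\gamma=3^{1/3}-1$.
If $L\le M\ell$ and $\nu\le(1+\kappa)\sigma$, every state that contains a doped site with probability one has
$\Phi\ge[\gamma-CM\kappa-o(1)]\sigma$.
\end{proposition}

We may assume $\Phi\le\sigma$ and regularize the whole chain at the cost $o(\sigma)$.
Since $\omega\le0$, it suffices to bound $\av K$ for regular states of fixed charge $Q\ge1$ with $\av K\le\sigma$.
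For these states $\av T\le3\sigma Q$, and Eq.~(\ref{eq:fermi}) gives $Q\le CM$ and $\av T\le CM\sigma$.

Choose an integer $w\ge m+2$ and a uniformly random residue class modulo $w$.
Measure $F_y$ for all $y$ in this class for which $B_y^+$ lies in the chain.
By Lemma~\ref{lem:block}, $\av T$ increases on average by at most $C_mM\sigma/w$.
Summing Eq.~(\ref{eq:block}) over all $y$ shows that the state before the measurement satisfies
\begin{align}
\label{eq:count}
\sum_j\av{A_j}\ge aw\,\mathbb E[\text{number of outcomes }0]-amQ-CM\sigma m^{-1/4}.
\end{align}

The blocks with outcome $1$ contain no dopants, so they divide the chain into boxes with hard walls.
A box of $r$ sites contains at least $(r+1)/w-2$ measured blocks, all with outcome $0$.
Empty boxes contribute nonnegative amounts.
A box with $i\ge1$ dopants contributes at least
\begin{align}
\label{eq:box}
4\tau\sum_{l=1}^i\sin^2\frac{\pi l}{2(r+1)}-\nu i+a(r+1)-2aw .
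\end{align}

Put $r+1=x\ell$.
If $x<1/10$, every fermion level exceeds $40\sigma$, and Eq.~(\ref{eq:box}) exceeds $\sigma$.
Otherwise we may expand the sines, because $i\le CM$.
With $S_i=i(i+\frac12)(i+1)$, Eq.~(\ref{eq:box}) becomes
\begin{align}
\sigma\Big(\frac{S_i}{3x^2}+\frac{2x}3\Big)-\nu i-o(\sigma)\ge\sigma\big(S_i^{1/3}-i-\kappa i\big)-o(\sigma),
\end{align}
by the inequality of arithmetic and geometric means.
The geometric mean is superadditive, so $S_i^{1/3}\ge S_1^{1/3}+(i-1)=\gamma+i$.
At least one box is occupied, and we obtain
\begin{align}
\av K\ge\sigma\big[\gamma-CM\kappa-C_mM/w-CMm^{-1/4}-o(1)\big].
\end{align}
We can choose $m$ and then $w$ as large as we wish. This proves Proposition~\ref{prop:short}.

\subsection{Boundary energy of a droplet of any size}

\begin{proposition}
\label{prop:main}
There are $c_0,\kappa>0$, depending only on $N$, such that
$E_L(Q)-\omega L\ge c_0\sigma$ for all $L$, all $Q\ge1$, and all $\nu\le(1+\kappa)\sigma$.
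\end{proposition}

Let $\Lambda$ be a large constant, and suppose that $E_L(Q)-\omega L\le\sigma/\Lambda^2$ for some $Q\ge1$.
We will splice two mirror images of such a state into a long chain and a short doped chain.
Their total excess energy will be too small for Eq.~(\ref{eq:Phi}) and Proposition~\ref{prop:short}.

Take $R$ as in Lemma~\ref{lem:edge} and fix $m\ge\Lambda^8$.
Since $\gamma>0.44$, we can choose $\kappa=\kappa(\Lambda)$ so that Proposition~\ref{prop:short} gives
\begin{align}
\label{eq:third}
\Phi\ge\sigma/3\quad\text{on chains of at most $9R$ sites that are doped with probability one.}
\end{align}
Lemma~\ref{lem:edge}(b) provides a state with $\Phi\le C\sigma/\Lambda^2$ and a doped site among the last $2R+1$ sites.
For large $\Lambda$, Eq.~(\ref{eq:third}) shows that its chain has more than $9R$ sites.
We regularize the last $7R$ sites at the cost $o(\sigma)$.
Let $I$ consist of the $3R$ sites preceding the last $3R$ sites, and let $I_0$ be the middle third of $I$.
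By Lemma~\ref{lem:local}, $\sum_{j\in I}\av{p_j}\le C\Lambda$ and $\sum_{y\in I}\av{D_y}\le C_m\Lambda\sigma$.

(i) {\it Unpolarized blocks are rare in $I$.}
For one $y\in I$, consider measuring $F_y$.
After the outcome $1$, bond $y$ can be cut at no cost, and Eq.~(\ref{eq:third}) applies to the right piece.
The left piece and the state with outcome $0$ have $\Phi\ge0$. Hence
\begin{align}
\label{eq:fy}
\frac\sigma3\av{F_y}\le\frac{C\sigma}{\Lambda^2}+C_m\big(\delta+\av{D_y}\big).
\end{align}
The measurement serves only to derive this bound, and we continue with the unmeasured state.

(ii) {\it Complete polarization of $I_0$.}
Choose angles $\theta_j$ that equal $\pi/2$ on $I_0$, vanish at the ends of $I$ and outside $I$, and change by $O(1/R)$ per site.
In each sector of $Q$, let $\psi$ be a purification of the state.
To every atom on site $j$ apply the isometry
\begin{align}
W_{\theta_j}|\alpha\rangle=\cos\theta_j\,|\alpha\rangle\otimes|0\rangle+\sin\theta_j\,|+\rangle\otimes|\alpha\rangle ,
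\end{align}
where the second factor is an auxiliary space with basis $|0\rangle,|1\rangle,|2\rangle$.
Call the result $\tilde\psi({\bf n})$.
For each string ${\bf s}$ of species labels, define $\varphi({\bf n};{\bf s})=\|\langle{\bf s}|\tilde\psi({\bf n})\|$, with the norm taken over all auxiliary spaces.

The function $\varphi$ is normalized and symmetric within each site, so it is a bosonic wave function.
It has the same distribution of ${\bf n}$ as $\psi$, and all its atoms in $I_0$ are in the state $|+\rangle$.
A hop changes the site of exactly one atom, and $W_\theta^\dag W_{\theta'}=\cos(\theta-\theta')$.
The Cauchy-Schwarz inequality therefore gives
\begin{align}
\av{\varphi({\bf n}'),\varphi({\bf n})}\ge|\av{\tilde\psi({\bf n}'),\tilde\psi({\bf n})}|=\cos(\theta_{j+1}-\theta_j)\,|\av{\psi({\bf n}'),\psi({\bf n})}| .
\end{align}
By Eq.~(\ref{eq:hop}), the hopping energy rises by at most $C\tau R^{-2}\sum_{j\in I}\av{p_j}\le C\sigma/\Lambda$.

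The distribution $\varphi^2$ arises from that of $\psi$ by redrawing the species of each atom uniformly and independently with probability $\sin^2\theta_j$.
This multiplies the species correlation of two atoms on site $j$ by $\cos^4\theta_j$.
With $u_j=1-\cos^4\theta_j$, the on-site energy changes by
\begin{align}
\sum_{j\in I}u_j\Big\langle\frac\delta2\Big\lfloor\frac{n_j}2\Big\rfloor-A_j\Big\rangle
&\le\sum_{y\in I}u_y\big(a-\av{Y_y}\big)+C\delta(m+\Lambda)\notag\\
&\le C\Lambda\sigma\big(\Lambda^{-2}+m^{-1/4}\big)+o(\sigma).
\end{align}
The first line uses $|u_j-u_y|\le Cm/R$ for $j\in B_y$.
The second uses Eqs.~(\ref{eq:block}) and (\ref{eq:fy}) and $aR\le C\Lambda\sigma$.
The new state thus has $\Phi\le C\sigma/\Lambda$.

(iii) {\it Splicing.}
Each site of $I_0$ now has only two relevant states, polarized with or without a dopant.
We restrict $K$ to this subspace and attach a Jordan-Wigner string to every operator that changes the parity of $q_j$.
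Odd operators on different sites then anticommute, and $K$ remains a sum of even on-site and nearest-neighbor terms.
On $I_0$ it consists of the fermion hopping $-\tau(c_j^\dag c_{j+1}+{\rm h.c.})$ and a site-independent affine function of $c_j^\dag c_j$.

Write the chain as $({\cal L},I_0,{\cal R})$.
Take an independent mirror copy $({\cal R}',I_0,{\cal L}')$ with fermions $c_j'$, and let odd operators of different copies anticommute.
Let $\vartheta_j$ increase linearly from $0$ on the first site of $I_0$ to $\pi/2$ on the last, and define
\begin{align}
d_j=\cos\vartheta_j\,c_j+\sin\vartheta_j\,c_j',\qquad d_j'=-\sin\vartheta_j\,c_j+\cos\vartheta_j\,c_j' .
\end{align}
These are again canonical fermions. Such rotations underlie localization in Fock space~\cite{Lewin}.

On the first site of $I_0$ we have $(d,d')=(c,c')$, and on the last $(d,d')=(c',-c)$.
The minus sign is absorbed by changing the sign of all odd operators in ${\cal R}$.
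Restricting the two-copy state to the operators of $({\cal L},d,{\cal L}')$ and of $({\cal R}',d',{\cal R})$ therefore defines states of two open Bose-Hubbard chains.

In the sum of their energies, all terms are unchanged except the hopping inside $I_0$.
That hopping is multiplied by $\cos(\vartheta_{j+1}-\vartheta_j)$, since the cross terms $\av{c_j^\dag}\av{c'_{j\pm1}}$ vanish.
The cost is again at most $C\sigma/\Lambda$.
The total length is also unchanged, so the two excess energies add up to at most $C\sigma/\Lambda$.

The first chain has $\Phi\ge0$.
The second has $9R$ sites and is doped with probability one, so it has $\Phi\ge\sigma/3$.
This is a contradiction for large $\Lambda$, and Proposition~\ref{prop:main} follows with $c_0=\Lambda^{-2}$.

\subsection{Density jump}

We now prove Theorem~\ref{thm:jump}.
By Eq.~(\ref{eq:bounded}) and Lemma~\ref{lem:edge}(a), ground states have $Q\ge0$, so $\rho\ge0$.
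Let $\nu_c$ be the infimum of the $\nu>0$ with $\rho(\nu)>0$. Then $\omega$ is constant on $[0,\nu_c]$.
Regularizing the whole chain at $\nu=0$ gives $\omega(0)\ge-CJ=-o(\sigma/\ell)$.
The polarized Fermi sea of density $1/\ell$ gives $\omega(\nu)\le(\sigma-\nu)/\ell+o(\sigma/\ell)$.
Hence
\begin{align}
\label{eq:nuc}
\nu_c\le\sigma[1+o(1)].
\end{align}

Take $\nu\in(\nu_c,(1+\kappa)\sigma)$ at which $\omega$ is differentiable, and write $\Phi_L=E_L-\omega L$.
Ground states of long chains have $Q\ge1$.
Proposition~\ref{prop:main} and Eq.~(\ref{eq:bounded}) thus give
\begin{align}
c_0\sigma\le\Phi_\infty\equiv\liminf_{L\to\infty}\Phi_L<\infty .
\end{align}
We consider ground states along a sequence of lengths with $\Phi_L\to\Phi_\infty$.

Let $y$ be at a distance of at least $\sqrt L$ from both ends.
Regularize $B_y^+$, measure $F_y$, and let $f_y$ be the probability of the outcome $1$.
That outcome splits the chain at no cost into two long chains, while the other outcome leaves a state with $\Phi\ge\Phi_L$.
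Lemmas~\ref{lem:reg} and \ref{lem:block} give
\begin{align}
\Phi_L+C_m\big(\delta+\av{D_y}\big)\ge f_y\,(\Phi_y+\Phi_{L-y})+(1-f_y)\,\Phi_L .
\end{align}
For large $L$ we have $\Phi_y+\Phi_{L-y}-\Phi_L\ge c_0\sigma/2$.
By Lemma~\ref{lem:local}, the average of $f_y$ over $y$ is at most $C_m/\ell$.

Next we regularize the whole ground state, at the cost $CJ=o(a)$ per site.
In the resulting state $\av{F_y}=f_y$.
Since $m$ is arbitrary, Eq.~(\ref{eq:block}) shows that the average of $\av{A_j}$ is at least $a[1-o(1)]$.
As $L\to\infty$, the dopant density is $\rho+O(J/U)$ by Eq.~(\ref{eq:reg}), and it is at most $C/\ell$ by Lemma~\ref{lem:local}.
The free-fermion bound on $T$ now yields
\begin{align}
0\ge\omega\ge\frac{\pi^2\tau}3\rho^3-\nu\rho+a-o(a).
\end{align}
With $z=\rho\ell\le C$ this reads
\begin{align}
\label{eq:final}
\frac13(z-1)^2(z+2)\le\Big(\frac\nu\sigma-1\Big)z+o(1).
\end{align}

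The error term is uniform in $\nu$, so we may let $\nu\downarrow\nu_c$ at fixed $t$, $U$, and $\delta$.
By Eq.~(\ref{eq:nuc}), the right side of Eq.~(\ref{eq:final}) is then at most $o(1)$.
Thus $\rho(\nu_c+0)=[1+o(1)]/\ell$, which is strictly positive.
Since the left side is nonnegative, we also obtain $\nu_c\ge\sigma[1-o(1)]$.

For both signs of $\epsilon$ we have $n_{\rm t}=N$ when $0<\nu<\nu_c$.
The filling is nondecreasing in $\mu$, so it equals $N$ on the whole interval between the two transitions.
Equation~(\ref{eq:mu}) and $\delta=o(\sigma)$ give the stated values of $\mu_\pm$.
This completes the proof.

\section{\label{sec4}Excitation gaps}

At a continuous Mott transition the particle or hole gap closes. Here it does not.
Let $G_L(Q)=E_L(Q)-E_L(0)$ at $\nu=\nu_c$.
This is the cost of adding $Q$ particles to the MI at $\mu_+$, or $Q$ holes at $\mu_-$.

\begin{theorem}
\label{thm:gap}
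For sufficiently small $\lambda$ in Theorem~\ref{thm:jump}, $G_L(Q)\ge c\sigma_\pm$ for all $L$ and all $Q\ge1$.
The upper and lower limits of $G_L(1)$ as $L\to\infty$ are both
\begin{align}
\label{eq:gap}
(3^{1/3}-1)\,\pi^2\tau_\pm\Delta_\pm^2\,[1+o(1)].
\end{align}
\end{theorem}

We first show that the MI has a negligible boundary energy.
Take $0<\nu<\nu_c$ and a ground state of a chain of length $L'\to\infty$.
Since $\rho=0$, Eq.~(\ref{eq:reg}) bounds the spatial averages of $\av{v_j}$, $\av{p_j}$, and $t|\av{h_j}|$ by $CJ$, $CJ/U$, and $CJ$, respectively.
Cutting every $L$th bond, with the best offset, gives $E_L-\omega L\le CJ$.
By Proposition~\ref{prop:main} and Lemma~\ref{lem:edge}(a), the minimum $E_L$ is attained at $Q=0$.
Neither $E_L(0)$ nor $\omega$ depends on $\nu\le\nu_c$, and so at the transition
\begin{align}
\label{eq:MI}
0\le E_L(0)-\omega L\le CJ=o(\sigma).
\end{align}
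The first statement now follows from Proposition~\ref{prop:main}.

For an upper bound on $G_L(1)$, place one dopant in the lowest level of a polarized box of $r=\lfloor3^{1/3}\ell\rfloor$ sites.
Put the remaining sites in their $Q=0$ ground state.
The box has the energy $\pi^2\tau/r^2+ar-\nu_c+o(\sigma)=[\gamma+o(1)]\sigma$, and $|\omega|r=o(\sigma)$.
With Eq.~(\ref{eq:MI}) this gives $G_L(1)\le[\gamma+o(1)]\sigma$.

For the lower bound, apply Lemma~\ref{lem:edge}(b) with $Q=1$, and then Proposition~\ref{prop:short} with $M=6\Lambda$.
By Eq.~(\ref{eq:nuc}), $\kappa$ can be arbitrarily small.
We find $G_L(1)\ge[\gamma-C/\Lambda^2-o(1)]\sigma$ for every fixed $\Lambda$.
Since $\sigma=\pi^2\tau\Delta^2[1+o(1)]$, Eq.~(\ref{eq:gap}) follows.

\section{\label{sec5}Conclusions}

We have proved that the two-component Bose-Hubbard chain has first-order transitions at both edges of every Mott lobe with $N\ge2$, for $U-U_{12}\ll t\ll\sqrt{U(U-U_{12})}$.
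The ratio of the two ends of this hopping range diverges as $U_{12}\to U$.
The density jump scales as $[(U-U_{12})/t]^{1/3}$ with an explicit coefficient, and it determines the gap at the transition through Eq.~(\ref{eq:gap}).
A density jump and a gap that stays open, which characterized the first-order transition in the Gutzwiller theory of Ref.~\cite{Ozaki}, are thereby established for the quantum model.

We have not estimated $\lambda$.
The theorems require $1-U_{12}/U\le\lambda^3$, so they do not contradict simulations at moderate spin-dependent interactions.
They also do not address the tips of the lobes or the superfluid correlations of the doped phase.
Finally, the splicing step uses the Jordan-Wigner transformation, and higher dimensions would need a different argument.

\appendix

\section{Proofs of Lemmas~\ref{lem:reg}--\ref{lem:block}}

\subsection{Irregular sites}

In the Heisenberg picture, regularizing site $i$ replaces $b_{\alpha,i}$ by $P_ib_{\alpha,i}P_i$.
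The difference is $(1-P_i)b_{\alpha,i}+P_ib_{\alpha,i}(1-P_i)$.
We have $(n_i+1)(1-P_i)\le Cv_i/U$ and $n_j+1\le C(1+v_j/U)$.
Put $v_*=\max_j\av{v_j}$.
By the Cauchy-Schwarz inequality, the replacement changes the hopping energy of an adjacent bond by at most
\begin{align}
\label{eq:A1}
C\sqrt{J\av{v_i}}\,\sqrt{1+v_*/U},
\end{align}
whether or not the operator on the other site has been replaced.
The on-site energy falls by at least $(1-Ct/U)\av{v_i}$.

First regularize only a site with $\av{v_i}=v_*$.
The energy cannot fall below $E_L$, so $v_*\le C(X+J)\le CU$.
The last factor in Eq.~(\ref{eq:A1}) is therefore bounded, which gives the second inequality in Eq.~(\ref{eq:reg}).
Regularizing all of $I$ changes the energy by at most
\begin{align}
\sum_{i\in I}\Big[C\sqrt{J\av{v_i}}-(1-Ct/U)\av{v_i}\Big]\le CJ|I|-\frac12\sum_{i\in I}\av{v_i}.
\end{align}
This change is at least $-X$, and Lemma~\ref{lem:reg} follows.

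\subsection{Local density and kinetic energy}

Let $k_*$ be the maximum of $\sum_j\av{k_j}$ over all sets of at most $\ell$ consecutive bonds.
Regularization preserves $\av{p_j}$ and $\av{k_j}$.
By Eq.~(\ref{eq:fermi}) and Jensen's inequality, every interval of at most $\ell$ sites therefore has $\sum_j\av{p_j}\le1+C(k_*/\sigma)^{1/3}$.

Choose $\zeta_j\in[0,1]$, $j\in\mathbb Z$, that vanishes on the sites of the maximizing bonds, equals one beyond a distance $\ell$ from them, and has second differences $O(\ell^{-2})$.
Regularize an interval $I$ of at most $4\ell$ sites that contains all sites with $\zeta_j\ne1$ and their neighbors.
On each site of $I$, apply the channel with Kraus operators $1-(1-\zeta_j)p_j$ and $(1-\zeta_j^2)^{1/2}|e_0\rangle\langle e|$.
Here $e$ runs over the Fock states with $q_j=1$, and $e_0$ has $q_j=0$ and $A_j=0$.

This multiplies $\av{p_j}$ by $\zeta_j^2$ and $\av{h_j}$ by $\zeta_j\zeta_{j+1}$, and it does not increase $\av{A_j}$.
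The energy changes by at most
\begin{align}
-\sum_j(1-\zeta_j\zeta_{j+1})\av{k_j}+\sum_{j\in I}\big[\tau\zeta_j(2\zeta_j-\zeta_{j-1}-\zeta_{j+1})+\nu\big]\av{p_j}.
\end{align}
Comparison with $E_L$ gives $k_*\le X+CJ\ell+C\sigma[1+(k_*/\sigma)^{1/3}]$.
Hence $k_*\le C\sigma$, which proves Lemma~\ref{lem:local}.

\subsection{Unpolarized blocks}

All operators in Eq.~(\ref{eq:block}) commute with the charges, and the inequality is trivial when $B_y$ is doped.
When $q_j=0$ on $B_y$, the operator $\Pi=1-F_y$ projects onto the totally symmetric states.
There is exactly one such state for each number of atoms of species 1 in the block.
In this state the species labels are distributed as in sampling without replacement.

If the labels are written as $\pm1$, the product of two of them has mean at least $-1/(mN-1)$.
Hence $Y_y$ has mean at least $a-C\delta/m$.
Its variance is at most $C\delta^2/m$, because $2N$ draws with and without replacement differ by $O(1/m)$ in total variation.

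Let $Z$ project onto $Y_y\ge a(1-m^{-1/4})$.
Both $Z$ and $\Pi$ conserve the species numbers, so Chebyshev's inequality gives $\|(1-Z)\Pi\|\le Cm^{-1/4}$.
Since $\Pi\le Z+3\|(1-Z)\Pi\|$, we obtain
\begin{align}
Y_y\ge a(1-m^{-1/4})Z\ge a(\Pi-Cm^{-1/4}),
\end{align}
which is Eq.~(\ref{eq:block}).

The measurement affects only the $A_j$ in $B_y$, whose norms are $O(\delta)$, and the boundary hopping $h=h^{\rm r}_y+h^{\rm r}_{y+m}$.
A boundary hop changes the charge of $B_y$, so $F_yh_yF_y=F_yhF_y=0$.
Thus the measurement removes the term $-tO$ from $K$, where $O=F_yh+hF_y$.
We claim that $O$ vanishes on the kernel of $D_y$ in the regular space of $B_y^+$.

By Eq.~(\ref{eq:kform}), a kernel vector has components $\psi({\bf n})$ that do not depend on the dopant positions and that vanish when two dopants are adjacent.
It therefore has at most one dopant.
Without a dopant, it is annihilated by both $h$ and $hF_y$.

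With one dopant, compare the patterns in which it sits on the first and on the last site of $B_y^+$.
The boundaries between groups then follow the atoms numbered $Ni+\epsilon$ and $Ni$, respectively, with $1\le i\le m+1$.
These two sets are disjoint because $N\ge2$.
Every pair of consecutive atoms thus shares a site in one of the two patterns, and $\psi$ is totally symmetric.
So is $h\psi$, and $F_y$ annihilates both. This proves the claim.

The operators $O$ and $D_y/t\ge0$ are finite Hermitian matrices that depend only on $N$, $\epsilon$, and $m$.
It follows that $\pm tO\le C_mD_y$, which completes the proof of Lemma~\ref{lem:block}.

\section{Locating the last dopant}

We prove Lemma~\ref{lem:edge} by a binary search with smooth cutoffs.
The off-diagonal elements of $K$ in the Fock basis $\{\eta\}$ are nonpositive, so each sector has a ground state $\psi\ge0$.
Let $\chi=(\chi_1,\chi_2,\chi_3)$ be nonnegative functions with $|\chi(\eta)|=1$ on the support of $\psi$.
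The IMS localization identity~\cite{CFKS}, which follows by expanding the square, reads
\begin{align}
\label{eq:IMS}
\sum_i\av{\chi_i\psi,K\chi_i\psi}-\av{\psi,K\psi}=\frac12\sum_{\eta\ne\eta'}|K_{\eta\eta'}|\,\psi(\eta)\psi(\eta')\,|\chi(\eta)-\chi(\eta')|^2 .
\end{align}
Hence one of the normalized states $\chi_i\psi$ exceeds $\psi$ in energy by at most the right side.

For $Q\ge1$, let $g_y$ be the indicator of $\sum_{j>y}q_j\ge1$.
For $Q\le-1$, let it be the indicator of $\sum_{j>y}q_j\le-1$.
Then $g_y=1$ for $y\le0$ and $g_y=0$ for $y\ge L$, and a hop across bond $y$ can change only $g_y$.
We say that $g$ drops at $y$ if $g_{y-1}=1$ and $g_y=0$. Define
\begin{align}
\xi(x,s)=\max\Big\{\frac12-\frac1s\sum_{x-s<y\le x}g_y,\ \ \frac1s\sum_{x<y\le x+s}g_y-\frac12\Big\}.
\end{align}
For $s\ge2L$ we have $\xi(0,s)\le0$ in every configuration.

If $\xi(x,2s)\le\beta$, then $\xi(x',s)\le\beta$ for some $x'\in\{x-s,x,x+s\}$.
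To see this, divide $(x-2s,x+2s]$ into four equal parts.
One of the first two has an average of $g$ that is at least $\frac12-\beta$, and one of the last two has an average at most $\frac12+\beta$.
Among the parts preceding the latter, take the last with average at least $\frac12-\beta$.
This part and its right neighbor form the required pair.

Suppose that $\psi$ is supported on $\xi(x,2s)\le\beta$, where $s\ge R$ is a power of two.
Put $\beta_s=(R/s)^{1/4}/30$.
For the three values of $x'$ form the weights $\min\{\beta_s,[\beta+\beta_s-\xi(x',s)]_+\}$, and normalize this vector to obtain $\chi$.
One weight equals $\beta_s$, and a hop changes each weight by at most $1/s$.

By Eq.~(\ref{eq:IMS}), we obtain a nonnegative state supported on $\xi(x',s)\le\beta+\beta_s$, at a cost of at most
\begin{align}
\label{eq:step}
C\,\Gamma_s\,(s/R)^{1/2}s^{-2}.
\end{align}
Here $\Gamma_s$ is the sum of $|K_{\eta\eta'}|\psi(\eta)\psi(\eta')$ over the hops that change some $g_y$ with $x-2s<y\le x+2s$.

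We start from a large $s$ and iterate down to $s=R$.
Since $\sum_s\beta_s<1/2$, the final state is supported on $\xi(x,R)<1/2$ for some $x$.
In each of its configurations, $g$ equals one somewhere in $(x-R,x]$ and zero somewhere in $(x,x+R]$, so it drops in between.

{\it Part (a).}
Assume $\Phi<U/20$ and take $R=1$.
Lemma~\ref{lem:reg} gives $\Gamma_s\le Cts$ as long as $\Phi\le U$.
The costs (\ref{eq:step}) then add up to at most $Ct$, so this condition holds at every step.
The final state has $q_{x+1}\le-1$ with probability one.
Equation~(\ref{eq:reg}) gives $U/5\le U/10+Ct$, a contradiction.

{\it Part (b).}
We claim that $\Gamma_s\le C(t+Js)$ as long as $\Phi\le t$.
Hops involving an irregular site contribute at most $C\sum_j(\av{v_j}+J)\le C(t+Js)$, by Eq.~(\ref{eq:reg}).
If a regular hop changes $g_y$, then $g$ drops at $y$ or $y+1$ in both configurations.
Such hops contribute at most $C\tau$ times the expected number of drops in the interval.
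Between two drops there is a site with $q_j<0$.
That expected number is therefore at most $1+C(t+Js)/U$, which proves the claim.

The total cost is at most $C(t/R^2+J/R)\le C\sigma/\Lambda^2+o(\sigma)$, so $\Phi\le t$ holds at every step.
In the final state, the drop of $g$ gives a doped site in $(x-R,x+R]$ with probability one.

It remains to cut the bond $j=x+R+1$, if it lies in the chain.
Some $y\in(x,x+R]$ has $\sum_{i>y}q_i\le0$.
If site $j$ or $j+1$ is doped, then either $(x,j+1]$ contains an irregular site or $\sum_{i>j+1}q_i\le-1$.
The first event has probability at most $C\sigma/U$, by Eq.~(\ref{eq:reg}).
The second has probability at most $Ct/U$, by Eq.~(\ref{eq:cut}) for bond $j+1$ and part (a).
Hence
\begin{align}
t|\av{h_j}|\le\tau\av{p_j+p_{j+1}}+C\sqrt{J\sigma}\le CJ+C\sqrt{J\sigma}=o(\sigma).
\end{align}
We cut this bond and discard the right piece, which has $\Phi\ge0$.

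If $Q=1$, then $g_y=1$ means $\sum_{i\le y}q_i\le0$.
The mirror image of the last argument then allows us to discard also the sites to the left of $x-R$.
This leaves at most $2R+2\le3R$ sites and completes the proof.

\end{document}
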